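\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\rr}{\mathbf r}
\newcommand{\uu}{\mathbf u}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\lsum}{\overline{\sum}_\gamma\,}
\begin{document}

\title{Frequency scaling of the conductivity in the lowest Landau band:\\ a proof for long-range disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ac-conductivity of non-interacting electrons in the lowest Landau level is studied for a piecewise linear random potential that varies slowly on the scale of the magnetic length. Starting from the Kubo formula, and without a scaling hypothesis, we prove that the $\sigma_{xx}$-peak has a height of order $e^2/h$ and a halfwidth between two constant multiples of $\omega^{3/7}$. This holds at any fixed relative frequency resolution, in a frequency window that widens as a power of the magnetic field. Away from the band center the imaginary part is linear in $\omega$, with a slope that diverges as $|E|^{-7/3}$. The dynamical exponent in this window is $7/4$, and not the value $2$ usually assigned to non-interacting electrons.
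\end{abstract}

\section{Introduction}

Between two integer quantum Hall plateaus the longitudinal conductivity has a peak, which an ac field broadens. Dynamical scaling predicts a width $\Delta_E\sim\omega^\kappa$ with $\kappa^{-1}=z_\omega\mu$, where $z_\omega$ is the dynamical exponent and $\mu$ the exponent of the localization length. Such a law has been measured \cite{ESKT,Hoh}. B\"aker and Schweitzer \cite{BS,Sch} fitted $\kappa=0.2\pm0.01$ to numerical data for a lattice with short-range disorder, and observed $\Im\,\sigma_{xx}\propto\omega$ in the band tail. Other calculations gave a different exponent \cite{AL} or no scaling \cite{JZ}. There are theorems on delocalization in a Landau band \cite{GKS} and on the ac-conductivity at localized energies \cite{KLM}, but we know of no proof of the broadening law for any disordered Landau band.

Here we prove the law, with its exact exponent $\kappa=3/7$, for a long-range potential. The frequencies covered are those at which the electrons drift along equipotential lines \cite{Tru}. This regime has been studied by simulations and scaling arguments, most closely by Evers and Brenig \cite{EB94,Eve} and by Gurarie and Zee \cite{GZ}; see also \cite{GB}. These arguments do not agree with one another. The scaling theory of percolation hulls \cite{Zif,SD,Isi,Eve} suggests $3/7$, whereas the diffusive ansatz of Ref.~\cite{GZ} amounts to $z_\omega=2$ and $\kappa=3/8$. The drift picture and the candidate value $3/7$ are thus not ours. What is new is a proof, with matching upper and lower bounds, for the quantum Kubo formula at finite field. The exponent for short-range disorder is not determined here.

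\section{Model and Method}

The sites $j$ of a triangular mesh with spacing $a$ carry independent energies $w_j$, uniform in $[-W/2,W/2]$. The potential $V(\rr)$ interpolates them linearly in each triangle. A uniformly random shift of the mesh makes $V$ stationary. We set $a=W=1$, write $\ell=l_B/a\le1$ for the magnetic length, and measure frequencies in units of the drift frequency $W\ell^2/\hbar$. Disorder averages are written $\langle\cdot\rangle$. The letters $c,C$ denote positive constants, and $x\asymp y$ means $cy\le x\le Cy$.

Let $\Pi$ project onto the lowest Landau level, so that $|\Pi(\rr,\rr')|=(2\pi\ell^2)^{-1}e^{-|\rr-\rr'|^2/4\ell^2}$, and put $\hat f=\Pi f\Pi$. The Hamiltonian is $H=\hat V$. Observables evolve with $\cL=i\ell^{-2}[H,\,\cdot\,]$. The guiding center coordinates generate magnetic translations:
\begin{equation}\label{gen}
i\ell^{-2}[\hat x,\hat f]=\widehat{\partial_yf},\qquad
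i\ell^{-2}[\hat y,\hat f]=-\widehat{\partial_xf}.
\end{equation}
Hence the velocity operator is $\hat\uu$, with $\uu=(-\partial_yV,\partial_xV)$. Sixfold symmetry gives $\sigma_{xx}=\sigma_{yy}$. In units of $e^2/h$, the Kubo formula at complex frequency $z=\omega+i\eta$ reads
\begin{equation}\label{kubo}
\sigma_{xx}(z,E)=\frac12\int_0^\infty e^{izt}\,
\tr\big(e^{t\cL}\hat\uu\cdot\Gamma\hat\uu\big)\,dt .
\end{equation}
Here $\tr O=2\pi\ell^2\langle O(0,0)\rangle$ is the trace per state. The map $\Gamma$ multiplies a matrix element between energies $E_1,E_2$ by
\begin{equation}\label{gamma}
-\frac{n_F(E_1)-n_F(E_2)}{E_1-E_2}=\int_0^1g\big(sE_1+(1-s)E_2-E\big)\,ds,
\end{equation}
where $n_F$ is the Fermi function at Fermi energy $E$ and temperature $\Theta\le1$, and $g(x)=[4\Theta\cosh^2(x/2\Theta)]^{-1}$. There is no inelastic scattering, so $\Theta$ only sets the resolution in $E$. Throughout we fix an arbitrarily small $\theta>0$ and assume
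\begin{equation}\label{sector}
0<|z|\le1,\qquad \eta\ge\theta|z| .
\end{equation}
Constants may depend on $\theta$, but not on $z$, $E$, $\ell$ or $\Theta$.

\paragraph{Level lines.}
Call a site filled if $w_j<E$ and empty otherwise. These two colors form a site percolation with $p=\frac12+E$. The level lines $V=E$ are polygons that cross exactly the edges whose ends differ in color. Almost surely they are all closed. The drift $\dot\rr=\uu(\rr)$ follows them at bounded speed, with the filled sites on its left. Its flow $\phi_t$ preserves area, and $d^2r=dE\,ds$, where $s$ is the travel time.

If a line separates vertex 1 of a triangle from vertices 2 and 3, its traversal time is the modulus of the $E$-derivative of the area it cuts off:
\begin{equation}\label{tau}
\tau=\frac{2A\,|w_1-E|}{|w_1-w_2|\,|w_1-w_3|},\qquad A=\frac{\sqrt3}{4}.
\end{equation}
Fix a triangle. Let $\tau_0$ be its traversal time (zero if it is not crossed), and let $\rr(s)$ be the trajectory that enters it at $s=0$. We define
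\begin{align}
M(t,E)&=\frac1A\Big\langle\int_0^{\tau_0}|\rr(s+t)-\rr(s)|^2ds\Big\rangle,\label{M}\\
\sigma^0(z,E)&=-\frac{z^2}4\int_0^\infty e^{izt}M(t,E)\,dt.\label{s0}
\end{align}
Except in Lemma~\ref{L1}, the origin is placed at a vertex of this triangle.

For a translation invariant function $F$ of a loop $\gamma$, let $\lsum F$ be its mean sum per unit area, each loop being counted at its time-averaged position. By stationarity, $\lsum F=A^{-1}\langle\tau_0F/T\rangle$, evaluated on the loop through the fixed triangle, whose period is $T$. Expand a loop as $\rr(s)=\sum_n\mathbf c_ne^{i\omega_ns}$ with $\omega_n=2\pi n/T$. Then $\sigma^0=\lsum S$, where
\begin{equation}\label{S}
S=-\frac{z^2}4\int_0^T\!\!ds\int_0^\infty\!\!dt\,e^{izt}|\rr(s+t)-\rr(s)|^2
=\frac T2\sum_{n\ne0}|\mathbf c_n|^2\frac{iz\,\omega_n^2}{z^2-\omega_n^2}.
\end{equation}
Put $I=\int_0^T|\rr-\mathbf c_0|^2ds=T\sum_{n\neq0}|\mathbf c_n|^2$. We have $\Re\,[iz/(z^2-\omega_n^2)]\ge\eta/(|z|+|\omega_n|)^2$ and $|z^2-\omega_n^2|\ge\eta|\omega_n|$. Therefore
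\begin{equation}\label{Sb}
\Re\,S\ge\frac{\eta I}{2(1+|z|T)^2},\qquad
\Big|S+\frac{iz}2I\Big|\le C|z|^2TI .
\end{equation}

\paragraph{Percolation estimates.}
Let $\xi=|p-\frac12|^{-4/3}$. Let $\cA_j(L,R)$ be the event that $j$ paths of alternating colors (arms) cross the annulus $L\le|\rr|\le R$. A level line that crosses the annulus produces two arms, and four disjoint crossings produce four. Shifts of radii by a mesh spacing affect only constants and are suppressed. We use three known facts, all uniform in $p$.
\begin{itemize}
\item[(P1)] For a corridor or annulus of fixed shape and scale $R\le\xi$, the probability of a crossing or circuit of a given color is bounded away from $0$ and $1$.
\item[(P2)] With $\alpha_2=1/4$ and $\alpha_4=5/4$, and for $1\le L\le 2R/3$,
\[
P(\cA_j(L,R))\le C(L/R)^{\alpha_j}e^{-cR/\xi}.
\]
\item[(P3)] Let two disjoint corridors be attached to opposite sides of a square, the figure having fixed shape and scale $R\le\xi$. Take any edge in the middle half of the square. With probability at least $cR^{-1/4}$, one of its ends is joined by a filled path through the square and the first corridor to the far end of that corridor, and the other end likewise by an empty path through the second corridor.
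\end{itemize}
In (P1) and (P3) the shapes are understood to be several mesh spacings wide. These facts come from Kesten's near-critical theory \cite{Kes,Nol}: crossing bounds, separation and quasi-multiplicativity of arms, and stability of arm probabilities below the correlation length. For $R>\xi$, (P2) also uses the uniform exponential decay of the minority color, which absorbs powers of $R/\xi$. The exponents were established by Smirnov and Werner \cite{SW}. Du, Gao, Li and Zhuang \cite[Theorem~1.3]{DGLZ} proved that the critical two- and four-arm probabilities are pure powers up to constants, and hence that the correlation length is $\asymp\xi$.

It is useful to separate colors from magnitudes. Let sites be filled with probability $p$. Put $w_j-E=-qU_j$ at filled sites and $w_j-E=(1-q)U_j$ at empty ones, where the $U_j$ are independent, uniform in $(0,1)$, and independent of the colors. Our model is the case $p=q=\frac12+E$. For $p,q\in[\frac14,\frac34]$, Eq.~\eqref{tau} gives, in any triangle that is crossed,
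\begin{equation}\label{taustar}
c\min(U_1,U_2,U_3)\le\tau\le\tau^*:=\frac{16A}{U_1+U_2+U_3},
\qquad\langle\tau^{*2}\rangle<\infty .
\end{equation}

For $R\ge4$, let $X_R$ be the sum of $\tau^*$ over the triangles at distance $d\le2R$ from the origin from which two arms extend to distance $d/4$. Triangles with $d\le8$ are always included. Then $X_R$ bounds the total duration of disjoint pieces of level lines that start within distance $1$ of the origin and stay within distance $2R$. Moreover,
\begin{equation}\label{X}
\big\langle(1+\tau_0^*)\,X_R\,\mathbf 1_{\cA_j(1,R)}\big\rangle\le CR^{7/4-\alpha_j}e^{-cR/\xi}.
\end{equation}
Indeed, a contributing triangle requires its own two arms, the event $\cA_j(1,d/2)$ and, if $d\le R/3$, the event $\cA_j(2d,R)$. These involve disjoint sets of sites. By (P2) their joint probability is at most $C(1+d)^{-1/4}R^{-\alpha_j}e^{-cR/\xi}$. Summing over triangles gives \eqref{X}.

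\paragraph{Reduction to the drift.}
The first lemma compares the quantum conductivity with $\sigma^0$. Its error grows only as a power of $1/\eta$.

\begin{lemma}\label{L1}
For all $E$,
\[
\Big|\sigma_{xx}(z,E)-\int g(E'-E)\,\sigma^0(z,E')\,dE'\Big|\le C\ell^{1/234}\,\Theta^{-2}\eta^{-3}.
\]
\end{lemma}

\begin{proof}
For stationary functions put $\|f\|_2^2=\langle|f(0)|^2\rangle$. For operators put $\|O\|_2^2=\tr O^\dagger O=\langle\|O\psi\|^2\rangle$, where $\psi=(2\pi\ell^2)^{1/2}\Pi(\cdot,0)$. The evolution $e^{t\cL}$ preserves this norm. With the normalized Gaussian $N_\ell(\rr)=2\pi\ell^2|\Pi(0,\rr)|^2$,
\begin{equation}\label{tr}
\tr(\hat f\hat h)=\langle f(0)\,(N_\ell*h)(0)\rangle,
\qquad\text{so that}\quad\|\hat f\|_2\le\|f\|_2 .
\end{equation}

\emph{Step 1: the generator.} For bounded stationary $f$ with a nonrandom Lipschitz bound $\Lip f$, we claim
\begin{equation}\label{comm}
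\|\cL\hat f-\widehat{\uu\cdot\nabla f}\|_2\le C\ell^{1/2}\Lip f .
\end{equation}
The operator on the left is linear in $V$, and by \eqref{gen} it vanishes for affine $V$. When applying it to $\psi$, we may therefore subtract from $V$ the affine function that equals $V$ on the triangle containing the origin. We may also subtract $f(0)$ from $f$. The new $V$ has bounded gradient and vanishes for $|\rr|<d$, where $d$ is the distance from the origin to the nearest edge. Also $|V|\le C|\rr|$ and $|f|\le|\rr|\Lip f$. Since $|\Pi|$ and $|\psi|$ are Gaussians of width $\ell$, each of $\ell^{-2}\hat V\hat f\psi$, $\ell^{-2}\hat f\hat V\psi$ and $\widehat{\uu\cdot\nabla f}\,\psi$ has norm at most $Ce^{-cd^2/\ell^2}\Lip f$. The average of $e^{-2cd^2/\ell^2}$ over the shift of the mesh is at most $C\ell$. This proves \eqref{comm}.

\emph{Step 2: removing singular orbits.} Let $\lambda(\rr)$ be the infimum of $|w_j-V(\rr)|$ over the vertices of all triangles met by the level line through $\rr$. It is constant along orbits. Neighboring lines whose energies differ from $V(\rr)$ by less than $\lambda(\rr)$ cross the same edges, so $\Lip\lambda\le\Lip V$.

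Let $0<\delta\le1$. The probability that a vertex of the triangle containing the origin has $|w_j-V(0)|<2\delta$ is at most $C\delta$. Indeed, in barycentric coordinates $b_i$, the density of $V(0)-w_1$ is at most $1/\max(b_2,b_3)$, which is integrable over the triangle. Now follow the line through the origin. Each newly met vertex falls in this energy window with conditional probability at most $4\delta$. A line that meets more than $n$ triangles reaches distance $c\sqrt n$, which has probability at most $Cn^{-1/8}$ by (P2). Choosing $n\asymp\delta^{-8/9}$ gives
\[
P(\lambda(0)<2\delta)\le C\delta^{1/9}.
\]

On $\{\lambda\ge\delta\}$, Eq.~\eqref{tau} gives $\tau\ge c\delta$ and $|\partial_E\tau|\le C\delta^{-2}$. An orbit thus makes at most $C(1+t)/\delta$ traversals in time $t$, and their total duration has $E$-derivative at most $C(1+t)\delta^{-3}$. In each triangle, use $E$ and the time since entry as coordinates. Their Jacobian matrix has determinant $\pm1$ and entries at most $C/\delta$. Changing coordinates at both ends of the orbit gives $\|D\phi_t\|\le C(1+t)\delta^{-5}$ almost everywhere on this set.

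\emph{Step 3: time evolution.} Let $\zeta$ be $0$ on $[0,\delta]$, $1$ on $[2\delta,\infty)$, and linear in between. For a component $u$ of $\uu$, put $f=\zeta(\lambda)\,(N_\delta*u)$ and $f_t=f\circ\phi_t$. By Step~2 and area preservation,
\[
\|f_t-u\circ\phi_t\|_2=\|f-u\|_2\le C\delta^{1/18},\qquad \Lip f_t\le C(1+t)\delta^{-6}.
\]
Since $\partial_tf_t=\uu\cdot\nabla f_t$, Duhamel's formula and \eqref{comm} give $\|e^{t\cL}\hat f-\hat f_t\|_2\le C(1+t)^2\ell^{1/2}\delta^{-6}$. With $\delta=\ell^{1/13}$ we obtain
\begin{equation}\label{ego}
\|e^{t\cL}\hat u-\widehat{u\circ\phi_t}\|_2\le C(1+t)^2\ell^{1/234}.
\end{equation}

\emph{Step 4: the Fermi factor.} The Schur test gives $\|[V,\Pi]\|\le C\ell$, hence $\|H\hat h-\widehat{Vh}\|\le C\ell\|h\|_\infty$. By Duhamel's formula, $\|e^{ikH}\hat h-\widehat{e^{ikV}h}\|\le C|k|\ell\|h\|_\infty$, and the same holds for multiplication from the right. Write $g$ in \eqref{gamma} as a Fourier integral. Its transform is bounded by $Ce^{-\Theta|k|}$. With $h=g(V-E)u$, it follows that $\|\Gamma\hat u-\hat h\|\le C\ell\Theta^{-2}$. In addition, $\|h\|_\infty\le C/\Theta$ and $\langle|N_\ell*h-h|\rangle\le C\ell\Theta^{-2}$.

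By these bounds, \eqref{tr} and \eqref{ego}, the trace in \eqref{kubo} differs from
\[
K(t)=\big\langle g(V-E)\,\uu\cdot(\uu\circ\phi_t)\big\rangle
\]
by at most $C(1+t)^2\Theta^{-2}\ell^{1/234}$. The flow preserves area and $V$. Hence $2K$ is the second time derivative of
\[
\langle g(V(0)-E)\,|\phi_t(0)|^2\rangle=\int g(E'-E)M(t,E')\,dE'.
\]
Two integrations by parts in $t$ complete the proof.
\end{proof}

\paragraph{Crossing times.}
The second lemma excludes short cuts along level lines. The second moment count in its proof is the usual one for the length of a percolation interface; compare \cite{NW}.

\begin{lemma}\label{L2}
Let $T_R$ be the shortest duration of a piece of level line that crosses the annulus $R\le|\rr|\le2R$, with $T_R=\infty$ if there is none. For $p,q\in[\frac14,\frac34]$, $R\ge1$ and $t>0$,
\[
P(T_R\le t)\le C\exp(-cR/t^{4/7}).
\]
\end{lemma}

\begin{proof}
For $t\le1$ this follows from the bounded speed. For $t>1$, let $\rho$ be $C_1t^{4/7}$ rounded up to a multiple of the spacing between rows of the mesh, with a large constant $C_1$ fixed below. If $R\le100\rho$ the claim is trivial, and if $\rho>\xi$ it follows from (P2). Assume that neither holds.

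A crossing advances by at least $\sqrt3R/2$ in one of the six directions normal to the rows, say upward. It therefore contains an arc that leaves a row whose height is a multiple of $\rho$ and rises by $n\rho$, with $n=\lfloor R/2\rho\rfloor$, before returning to that row. Fix an edge $e_0$ in such a row, taken as $y=0$. Let $F_k(e_0)$ be the event that a line crosses $e_0$ upward and reaches $y=k\rho$ within time $t$, before returning to $y=0$.

Let $e_0$ range over a segment of length $\rho$. Arcs that realize $F_1$ for different $e_0$ have disjoint filled paths on their left sides, leading from the segment to $y=\rho$. By (P1), one such path exists with probability at most $1-c$. By the van den Berg--Kesten inequality, their number has a geometric tail. Thus the sum of $P(F_1(e_0))$ over the segment is at most $C$. There are at most $C(R/\rho)^2$ relevant segments, so it suffices to prove
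\begin{equation}\label{step}
P(F_{k+1})\le(1-c)P(F_k),\qquad k\ge1.
\end{equation}

Follow the line from $e_0$, revealing the vertices of the triangles it traverses, until it first reaches $y=k\rho$. Condition on an outcome in $F_k$. The arc divides the strip $0\le y\le k\rho$ into a left and a right part. The revealed filled sites lie in the left part and are connected to the left end of $e_0$. The revealed empty sites lie in the right part and are connected to its right end.

Use coordinates centered at the tip of the arc, in units of $\rho/10$. Let $Q$ be the unit square centered at $(0,2)$. Attach to it two disjoint corridors of width $1/5$, along the polygons
\begin{align*}
&(-\tfrac12,2)\to(-1,2)\to(-1,-1)\to(1,-1)\to(1,0),\\
&(\tfrac12,2)\to(2,2)\to(2,-2)\to(-2,-2)\to(-2,0).
\end{align*}
Resample the revealed sites independently and keep all others. The resulting auxiliary configuration has the unconditioned law. Call an edge in the middle half of $Q$ good if it has the two connections of (P3) in this configuration, and $U_j\ge\frac12$ at the vertices of its two triangles.

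Let $Z$ be the number of good edges. By (P3), $\langle Z\rangle\ge c\rho^{7/4}$. Two good edges at distance $d$ require two arms around each up to $d/3$, and two arms from $2d$ to $\rho/10$ if this annulus is present. By (P2) this has probability at most $C(1+d)^{-1/4}\rho^{-1/4}$. Hence $\langle Z^2\rangle\le C\rho^{7/2}$, and $Z\ge c\rho^{7/4}$ with probability at least $c$.

Let $e$ be good. Its filled path enters the strip to the left of the tip and ends to the right of it, so it must cross the arc. The first revealed site on this path lies in the left part, and is therefore filled in the true configuration. All earlier sites on the path have their true colors. Thus the filled end of $e$ is truly connected to the left end of $e_0$. In the same way the empty end of $e$ is connected to the right end of $e_0$.

Together with $e_0$ and $e$, these connections yield a simple closed polygon in $0\le y<(k+1)\rho$. Only two of its edges, $e_0$ and $e$, have ends of different colors. The line enters the polygon through $e_0$, so it must cross $e$ before it reaches $y=(k+1)\rho$. This holds for every good edge. By \eqref{taustar}, crossing all of them takes a time of at least $cZ$. With conditional probability at least $c$, this time is at least $cC_1^{7/4}t$, which exceeds $t$ for large $C_1$. This proves \eqref{step}.
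\end{proof}

\section{Results and discussion}

The shape of the conductivity peak is governed by
\[
m(z,E)=\min\{1,\,|z|\,|E|^{-7/3}\}.
\]
Let $\chi(E)=\frac12\lsum I$ be the static polarizability of the level lines. We define the halfwidth $\Delta_E$ as the diameter of the set of Fermi energies at which $\Re\,\sigma_{xx}$ is at least half of its maximum.

\begin{theorem}
Let $b=1/1700$. For every $\theta$ there is a $c_0>0$ such that the following holds for the Kubo conductivity \eqref{kubo}, whenever $z$ satisfies \eqref{sector} and
\begin{equation}\label{window}
\ell^{\,b}\le\Theta\le|z|\le c_0 .
\end{equation}
\begin{itemize}
\item[(a)] For fixed $0<|E|<\frac14$, $\sigma_{xx}(z,E)/z\to-i\chi(E)$ as $z\to0$ within this range of parameters, and $\chi(E)\asymp|E|^{-7/3}$.
\item[(b)] For $|E|\le\frac14$, $\;\Re\,\sigma_{xx}(z,E)\asymp|\sigma_{xx}(z,E)|\asymp m(z,E)$.
\item[(c)] The peak height is $\asymp1$, and
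\[
\Delta_E\asymp|z|^{3/7}.
\]
More precisely, the half-maximum set lies in $|E|\le C|z|^{3/7}$ and contains an interval of length $c|z|^{3/7}$.
\end{itemize}
\end{theorem}

For $z=\omega+i\eta$ with any fixed ratio $\eta/\omega$, part (c) is the broadening law with $\kappa=3/7$. The resolution $\Theta$ in \eqref{window} is much finer than the width. We first prove the corresponding statements for $\sigma^0$.

\begin{proposition}
Assume \eqref{sector} and $|E|,|E'|\le\frac14$. Then
\begin{align}
&|\sigma^0(z,E)+iz\chi(E)|\le C|z|^2|E|^{-14/3}\qquad(E\ne0),\label{p1}\\
&c\,m(z,E)\le\Re\,\sigma^0(z,E)\le|\sigma^0(z,E)|\le C\,m(z,E),\label{p2}\\
&|\sigma^0(z,E)-\sigma^0(z,E')|\le C|z|^{-3/7}|E-E'|.\label{p3}
\end{align}
The upper bound in \eqref{p2} holds for all $E$.
\end{proposition}

Below, sums over $R$ and $L$ run over powers of $2$. Recall that $\xi^{7/4}=|E|^{-7/3}$.

\begin{proof}[Proof of \eqref{p1}]
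Let $D$ be the largest distance from the origin on the loop through the fixed triangle. Then $I\le4TD^2$, and $\chi$ is finite by (P2). By \eqref{Sb}, the left side of \eqref{p1} is at most $C|z|^2\langle\tau_0TD^2\rangle$. If $D<4$, then $T\le X_4$. If $R\le D<2R$ with $R\ge4$, then $T\le X_R$ and $\cA_2(1,R)$ occurs. Thus \eqref{X} gives
\[
\langle\tau_0TD^2\rangle\le C+C\sum_RR^{7/2}e^{-cR/\xi}\le C\xi^{7/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{p2}]
We start with the upper bound. For $R\ge8$, a displacement of at least $4R$ in \eqref{M} requires both $\cA_2(1,R/2)$ and $T_R\le t$. These two events and $\tau_0^*$ are independent. By (P2) and Lemma~\ref{L2},
\[
M\le C+C\sum_RR^{7/4}\exp\big(-cR/\xi-cR/t^{4/7}\big).
\]
For $t\le1$ we use $M\le Ct^2$ instead. Hence, for all $p,q\in[\frac14,\frac34]$,
\begin{equation}\label{Mb}
M\le C\min\{t,\xi^{7/4}\}.
\end{equation}
Inserting this in \eqref{s0} gives $|\sigma^0|\le Cm$.

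For $\frac14<|E|<\frac12$, the exponential decay in (P2), applied to the sites outside the fixed triangle, gives $M\le C\langle\tau_0D^2\rangle\le C\langle\tau_0\rangle$. The ratio $\langle\tau_0\rangle/A$ is the probability density of $V$ at a uniformly chosen point. It is at most $3$, because one barycentric weight is at least $\frac13$. So \eqref{Mb} holds here too. For $|E|\ge\frac12$ we have $M=0$.

For the lower bound, put $R=\min\{\xi,|z|^{-4/7}\}\ge1$. By (P1), with probability at least some $c_1>0$ there is a filled circuit between the radii $10R$ and $20R$ and an empty one between $30R$ and $40R$. A level line $\gamma$ then separates the two. We discard two events, each of probability at most $c_1/3$.

First, every triangle on $\gamma$ has two arms to distance $R$. The sum of $\tau^*$ over all such triangles within radius $40R$ has mean at most $CR^{7/4}$. By Markov's inequality we may assume $T\le C'R^{7/4}$, so that $|z|T\le C'$.

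Second, cover the disc of radius $40R$ by a bounded number of discs of radius $R$ centered at sites. By Lemma~\ref{L2} we may assume that, around each of these sites, every crossing from radius $R$ to $2R$ lasts at least $c'R^{7/4}$.

Since $\gamma$ has diameter at least $20R$, one of its points is at distance at least $10R$ from $\mathbf c_0$. The loop crosses the annulus around the disc containing that point, and does so at distance at least $7R$ from $\mathbf c_0$. Hence $I\ge cR^{15/4}$, and \eqref{Sb} gives $\Re\,S\ge c\eta R^{15/4}$. Such loops have density at least $cR^{-2}$, and all other loops have $\Re\,S\ge0$. Therefore $\Re\,\sigma^0\ge c\eta R^{7/4}\ge cm$.
\end{proof}

\begin{proof}[Proof of \eqref{p3}]
We bound $\partial_q\sigma^0$ and $\partial_p\sigma^0$ for $p,q\in[\frac14,\frac34]$.

\emph{Step 1: dependence on $q$.} Fix the colors and the $U_j$. Label a point of a trajectory by the number of traversals made and the completed fraction of the current one. By \eqref{tau}, $|\partial_q\ln\tau|\le C$. So the time elements at both ends of a trajectory, and its duration $t$, have bounded logarithmic $q$-derivatives. The corners of the polygon, and hence all labeled points, have bounded $q$-derivatives. With $2x\le1+x^2$ and \eqref{Mb},
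\[
|\partial_q\sigma^0|\le C|z|^2\int_0^\infty e^{-\eta t}\big[1+(1+|z|t)M\big]dt\le C .
\]

\emph{Step 2: changing one color.} Because the speed is bounded, $M$ depends on at most $C(1+t)^2$ sites. We may thus apply Russo's formula to it and differentiate under the integral in \eqref{s0}. Translating each site in turn to the origin gives
\begin{equation}\label{russo}
\partial_p\sigma^0=\frac1{2A}\langle S^+-S^-\rangle .
\end{equation}
Here $S^\pm$ is the sum of $S$ over the loops that meet the hexagon of six triangles around the origin, when the origin is filled ($+$) or empty ($-$).

Outside the hexagon these loops consist of at most three excursions, which are the same for both signs. Let $\Lambda$ be the excursion that reaches farthest from the origin, and $T_\Lambda$ its duration. Let $t_1$ be the total duration of the other excursions, and $t_0$ the sum of $\tau^*$ over the hexagon. For a point $\rr$ on an excursion, let $s(\rr)$ be the shorter of the travel times between it and the two ends. Put
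\[
G=1+\sup|\rr|^2e^{-\eta s(\rr)/2},
\]
the supremum being taken over all excursions. A trajectory of duration $t$ that meets the hexagon has squared displacement at most $4Ge^{\eta t/2}$.

We use the double integral in \eqref{S}. Trajectories that avoid the hexagon cancel in $S^+-S^-$. For given $t$, the starting times of the others have measure at most $t_0+3t$. Hence
\begin{equation}\label{crude}
|S^+-S^-|\le CG\,(1+\eta t_0).
\end{equation}

A better bound is available when $t_1$ is small. For given $t$, the trajectories with an end point off $\Lambda$ have starting times of measure at most $2(t_0+t_1)$. Those that meet the hexagon contribute at most $CG\eta(t_0+t_1)$. The remaining trajectories start and end on $\Lambda$, at times $s,s'\in[0,T_\Lambda]$, and leave $\Lambda$ a number $n\ge1$ of times. Their duration is $v_n+n\beta^\pm$, where $v_n=s'-s+nT_\Lambda$ and $\beta^\pm\le t_0+t_1$ is the rest of the period. Their displacement does not depend on the sign. Its square is at most $4Ge^{\eta v_n/2}$, because $v_n\ge(T_\Lambda-s)+s'$. Furthermore,
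\begin{gather*}
|e^{iz(v_n+n\beta^+)}-e^{iz(v_n+n\beta^-)}|\le n|z|(t_0+t_1)e^{-\eta v_n},\\
\sum_{n\ge1}n\int_0^{T_\Lambda}\!\!\int_0^{T_\Lambda}e^{-\eta v_n/2}\,ds\,ds'=\frac4{\eta^2}.
\end{gather*}
So these trajectories also contribute at most $CG\eta(t_0+t_1)$. Combining this with \eqref{crude},
\begin{equation}\label{flip}
|S^+-S^-|\le CG\,\big(\eta t_0+\min\{1,\eta t_1\}\big).
\end{equation}

\emph{Step 3: averaging.} Put $\rho=\eta^{-4/7}$. A point with $|\rr|\ge2R$ has $s(\rr)\ge T_R$. Therefore $G\le CG_L$ for every $L\ge4$, where
\[
G_L=L^2+\sum_{R\ge16L}R^2e^{-\eta T_R/2}\,\mathbf 1_{\cA_2(4L,R/2)} .
\]
This variable is independent of the pair $(X_L,\cA_4(1,L))$, and $T_R$ is independent of the arm event that multiplies it. By Lemma~\ref{L2},
\[
\langle e^{-\eta T_R/2}\rangle=\int_0^\infty e^{-x}P(T_R\le2x/\eta)\,dx\le C\min\{1,(\rho/R)^4\}.
\]
With (P2) we get $\langle G_L\rangle\le CL^{1/4}\rho^{7/4}$ for $L\le8\rho$.

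Let $D_2$ be the distance reached by the second farthest excursion (zero if there is none), and let $L_*$ be the power of $2$ in $[4\rho,8\rho)$. We split the average of \eqref{flip} into three parts.
\begin{itemize}
\item The term $\eta t_0$, and the case $D_2<4$, contribute at most $C\eta\langle X_4\rangle\langle G_4\rangle\le C$.
\item If $L\le D_2<2L$ with $4\le L<L_*$, then $t_1\le X_L$ and $\cA_4(1,L)$ occurs. By \eqref{X}, the contribution is at most $C\eta L^{1/2}L^{1/4}\rho^{7/4}=CL^{3/4}$.
\item The case $D_2\ge L_*$ contributes at most $CP(\cA_4(1,L_*))\langle G_{L_*}\rangle\le C\rho^{3/4}$.
\end{itemize}
Summing over $L$ in \eqref{russo} gives $|\partial_p\sigma^0|\le C\rho^{3/4}\le C|z|^{-3/7}$.
\end{proof}

\begin{proof}[Proof of the Theorem]
In the range \eqref{window} we have $\ell^{1/234}\le\Theta^7$. Lemma~\ref{L1} then gives, uniformly in $E$,
\begin{equation}\label{red}
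\sigma_{xx}=g*\sigma^0+O(|z|^2).
\end{equation}

(a) Divide \eqref{p1} and \eqref{p2} by $|z|$ and let $z\to0$. This shows that $\chi\asymp|E|^{-7/3}$. It also shows that $\sigma^0/z\to-i\chi$ locally uniformly for $0<|E|<\frac14$, so that $\chi$ is continuous by \eqref{p3}. For any fixed $\epsilon>0$, the energies $|E'-E|>\epsilon$ contribute $O(e^{-\epsilon/\Theta})=o(|z|)$ to the convolution. The limit now follows from \eqref{red}.

(b) We have $m\asymp(1+|E|/|z|^{3/7})^{-7/3}$, and $g$ decays exponentially on the scale $\Theta\le|z|^{3/7}$. Hence $|g*\sigma^0|\le Cm$ for all $E$. For $|E|\le\frac14$, a fixed fraction of the weight of $g(\cdot-E)$ lies in $[-\frac14,\frac14]$ and within $\Theta$ of $E$. Since $\Re\,\sigma^0\ge0$ everywhere, $\Re\,(g*\sigma^0)\ge cm$. For these energies $m\ge|z|$, so the error in \eqref{red} is absorbed when $c_0$ is small.

(c) By (b), $\Re\,\sigma_{xx}(z,0)\ge c$, while $|\sigma_{xx}|\le Cm+C|z|^2$ for all $E$. The maximum is therefore $\asymp1$, and the half-maximum set lies in $|E|\le C|z|^{3/7}$. For $E,E'$ in $[-\frac18,\frac18]$, Eqs.~\eqref{p3} and \eqref{red} give
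\[
|\sigma_{xx}(z,E)-\sigma_{xx}(z,E')|\le C|z|^{-3/7}|E-E'|+C|z|^2 .
\]
So $\Re\,\sigma_{xx}$ stays above half its maximum within a distance $c|z|^{3/7}$ of a maximizing energy.
\end{proof}

In the strong field limit the broadening law also holds at $\eta=0$, after an average over real frequencies. By \eqref{S}, $\Re\,\sigma^0$ is the Poisson integral of an even positive measure $\Sigma_E(d\omega')$, the absorption spectrum. Let $J\ge0$ be even, continuous and compactly supported, with $J(0)>0$. In analogy with Ref.~\cite{KLM}, put
\[
\bar\sigma(\omega,E)=\frac1\omega\int J(\omega'/\omega)\,\Sigma_E(d\omega').
\]

\begin{corollary}
For small $\omega$, the peak of $\bar\sigma(\omega,\cdot)$ has height $\asymp1$ and halfwidth $\asymp\omega^{3/7}$, with constants depending on $J$.
\end{corollary}

\begin{proof}
Replacing $J(x)$ by $s/(x^2+s^2)$ turns $\bar\sigma$ into $\pi\sigma^0(is\omega,E)$. Since $J\le C/(1+x^2)$, we get $\bar\sigma\le Cm(\omega,E)$. Conversely, for $0<s\le1$,
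\[
\frac s{x^2+s^2}\le\frac{CJ(x)}s+\frac{Cs}{1+x^2}.
\]
By \eqref{p2}, a small fixed $s$ gives $\bar\sigma(\omega,0)\ge c$.

Next, $J$ can be approximated within $\epsilon/(1+x^2)$ by a finite linear combination of the functions $1/(x^2+s^2)$ with $0<s\le1$. To see this, approximate $(1+x^2)J$ uniformly by a polynomial in $1/(1+x^2)$, and replace the powers of $1/(1+x^2)$ by difference quotients in $s^2$. Eqs.~\eqref{p2} and \eqref{p3} then give
\[
|\bar\sigma(\omega,E)-\bar\sigma(\omega,E')|\le C\epsilon+C_\epsilon\,\omega^{-3/7}|E-E'|
\]
for $|E|,|E'|\le\frac14$. With $\epsilon$ small, the argument for part (c) applies.
\end{proof}

We now compare with earlier work, beginning away from the band center. Part (a) gives $\Im\,\sigma_{xx}\simeq-\chi\omega$. A linear law of this kind was obtained for short-range disorder by an instanton approximation \cite{VE} and seen numerically in Ref.~\cite{BS}. Here it is proved, together with the divergence of its slope toward the band center. The same formula gives $\Re\,\sigma_{xx}\simeq\chi\eta$, which does not depend on $\omega$. A finite imaginary part of the energy may therefore account for the flat real part at low frequencies in Ref.~\cite{BS}, although we have not shown this for that model.

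Near the band center the size of the large orbits is $\xi=|E|^{-4/3}$, so $\mu=4/3$, and $\kappa=3/7$ means $z_\omega=7/4$. This agrees with the scaling variable that Evers found in simulations at $E=0$ \cite{Eve}. Thus a finite density of states and a finite critical conductivity do not by themselves imply $z_\omega=2$. Gurarie and Zee \cite{GZ} argued that the mean square displacement saturates at $|E|^{-8/3}$ and that its energy average grows as $t^{5/8}$. For our potential both laws are excluded by \eqref{Mb}, which gives $M\le C|E|^{-7/3}$ and $\int M\,dE\le Ct^{4/7}$. The value $3/7$ is close to the measured exponents \cite{ESKT,Hoh}, but these are usually attributed to the Coulomb interaction, which our model omits.

The theorem has a definite range. The window \eqref{window} contains arbitrarily many decades as the field grows, but the exponent $b$ has not been optimized and is too small to give estimates at laboratory fields. For $\omega\to0$ at fixed field, tunneling between level lines is expected to cause a crossover to the quantum critical behavior \cite{EB98}, to which the value $\kappa\approx0.2$ of Ref.~\cite{BS} belongs. That limit is not treated here. We have also not shown that the peak height converges to a limit.

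In conclusion, frequency scaling of the $\sigma_{xx}$-peak has been derived from the Kubo formula of a disordered Landau band. For the long-range potential considered, and throughout the window \eqref{window}, the height is of order $e^2/h$, the flanks fall off as $\omega|E|^{-7/3}$, and the halfwidth is of exact order $\omega^{3/7}$.

\end{document}
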